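# The exceptional APN conjecture for all degrees not divisible by four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubry, McGuire and Rodier conjectured that every exceptional APN polynomial is equivalent to a Gold or Kasami monomial. We settle the Kasami-degree case, which completes the proof for all degrees not divisible by 4. We also show that the odd part of the degree is always a Gold or Kasami number. This determines exactly which degrees occur, and leaves the conjecture open in only $O(\log^2N)$ degrees below $N$. The same methods determine the degrees of exceptional planar polynomials in odd characteristic $p$, and classify those of degree $\equiv1\pmod p$.

## 1. Introduction

Let $k$ be a finite field of characteristic $p$, and let $f\in k[X]$. Consider the maps $x\mapsto f(x+a)-f(x)$, $a\neq0$, on a finite extension of $k$.

- For $p=2$, $f$ is *almost perfect nonlinear* (APN) on that field if these maps are all 2-to-1.
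- For odd $p$, $f$ is *planar* on that field if they are all bijective.

In either case $f$ is *exceptional* if the property holds on infinitely many finite extensions of $k$.

Adding an *affine* polynomial $c+\sum a_iX^{p^i}$ does not affect these properties. So we assume that $f$ is *reduced*: it has no constant term and no term whose degree is a power of $p$.

The *Gold numbers* are $2^r+1$ with $r\ge1$. The *Kasami numbers* are $4^r-2^r+1$ with $r\ge2$. Monomials of these degrees are exceptional APN.

**Conjecture** (Aubry–McGuire–Rodier [4]). *Up to CCZ-equivalence, the Gold and Kasami monomials are the only exceptional APN polynomials.*

### Previous results

- **Monomials.** Hernando and McGuire [12], building on [13], proved that for odd $d$ the monomial $X^d$ is exceptional APN only if $d$ is a Gold or Kasami number.
- **Degrees not divisible by 4.** The paper [4] excludes all other odd degrees. It also excludes polynomials of degree $\equiv2\pmod4$ having a term of odd degree.
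- **Gold degree.** This case was resolved in 2025 by Agrinsoni, Janwa and Delgado [1].
- **Kasami degree.** Results were known under extra hypotheses on the lower terms [9, 11].
- **Degrees divisible by 4.** Extending Rodier [16], Caullery [6] excluded degree $4e$ when $e>3$ and the form $\phi_e$ defined in §2 is absolutely irreducible. Degrees 12 and 20 are treated in [16, 7]. Aubry, Herbaut and Issa [3] excluded degree $2^s(2^r+1)$ when $s\geq 2$, $\gcd(r,s)\le2$ and the second coefficient is nonzero.

Agrinsoni, Janwa and Delgado have further partial results on Kasami degree and on even degree. I know these only through their 2026 paper [2].

### New results

**Theorem A.** *Let $f\in k[X]$ be a reduced exceptional APN polynomial of degree $d=2^sd_0$, with $d_0$ odd.*

1. *$d_0$ is a Gold or Kasami number.*
2. *If $4\nmid d$, then $f=a(X+b)^d+(\text{affine})$ for some $a\in k^*$ and $b\in k$.*

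Part 1 is sharp, because $X^{2^sd_0}$ is exceptional for every Gold or Kasami number $d_0$. It needs no hypothesis on $s$, on irreducibility, or on the lower terms. In part 2 the new case is Kasami degree. We include short proofs of the known cases as well.

Hence the conjecture holds in all degrees except possibly $2^sd_0$ with $s\ge2$ and $d_0$ a Gold or Kasami number. We do not settle it in those degrees.

For odd $p$, Leducq [14] and Zieve [17] proved the following. If $p\nmid d$ and $X^d$ is exceptional planar, then
$$d=p^r+1\ \ (r\ge0),\qquad\text{or}\qquad p=3\ \text{ and }\ d=(3^r+1)/2\ \ (r\text{ odd}).\tag{1}$$
A theorem of Zieve recorded in [8] classifies exceptional planar polynomials of degree $\not\equiv0,1\pmod p$. In degree $\equiv1\pmod p$, Caullery, Schmidt and Zhou [8] showed that a monic one has the form $X^{p^r+1}+h$ with $\deg h\equiv0,1\pmod p$. They left $h$ undetermined.

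**Theorem B.** *Let $p$ be odd, and let $f\in k[X]$ be a reduced exceptional planar polynomial of degree $d$.*

1. *The prime-to-$p$ part of $d$ is one of the numbers in (1).*
2. *If $d\equiv1\pmod p$, then either $f=aX^{p^r+1}$, or $p=3$ and $f=a(X^{10}+cX^6-c^2X^2)$, with $a,c\in k^*$.*

The last family is the known Ding–Yuan family. Together with Zieve's theorem, part 2 completes the classification in degrees prime to $p$.

### Method

We take our strategy from the work of Bartoli, Zini and Zullo [5] on exceptional rank-metric codes. They pass from the hypersurface attached to a code to its initial forms. The leading form reduces the problem to monomials, and tangent cones at points at infinity then constrain the lower terms.

Their passage to initial forms [5, Lemma 2.5], like that in [4], needs a *non-repeated* factor. In the APN problem with $4\mid d$, every factor of the leading form is repeated. Section 3 removes this obstacle with a lemma on injective polynomials over Hahn series. Section 5 settles Kasami degree by using the tangent cones at all singular points at infinity at once, in a Bézout count of the kind introduced in [13].

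## 2. Preliminaries

Put
$$S_f(x,u,w)=f(x+u+w)-f(x+u)-f(x+w)+f(x).$$
Let $P=uw(u+w)$ if $p=2$, and $P=uw$ if $p$ is odd. Then $\phi_f=S_f/P$ is a polynomial. For $f=X^e$ we write $S_e$ and $\phi_e$.

Call $f$ *good* over a field $F\supseteq k$ if $S_f$ has no zero in $F^3$ with $P\ne0$. For finite $F$ this means that $f$ is APN or planar on $F$, according to the characteristic.

We have
$$S_e=\sum_{m\ge1}\binom em x^{e-m}\big((u+w)^m-u^m-w^m\big).$$
Suppose that $e\geq1$ is not a power of $p$. Write $e$ as a sum of powers of $p$, each used at most $p-1$ times. Let $\mu(e)$ be the sum of the two smallest summands. By Lucas's theorem,
$$S_e\neq0,\ \text{ and }S_e\text{ vanishes to order exactly }\mu(e)\text{ along }u=w=0.\tag{2}$$

**Lemma 1.** *Let $f\in k[X]$ be exceptional.*

1. *$f$ is good over every field $F\supseteq k$ in which $k$ is algebraically closed.*
2. *Every absolutely irreducible factor of $\phi_f$ that is defined over $k$ divides $P$.*
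3. *There are infinitely many finite extensions $k'/k$ such that $f$ is exceptional as a polynomial over $k'$.*

*Proof.* (1) Suppose $z\in F^3$ satisfies $S_f(z)=0$ and $P(z)\ne0$. Let $Y$ be the $k$-variety with coordinate ring $k[z]$. It is geometrically irreducible, since $k$ is algebraically closed in $k(z)$. It lies in $\{S_f=0\}$ but not in $\{P=0\}$. By the Lang–Weil estimate, $Y$ has a point with $P\neq0$ over every sufficiently large finite extension of $k$. This contradicts exceptionality.

(2) Apply (1) to the function field of the factor.

(3) Let $N_n$ be the number of zeros of $S_f$ with $P\neq0$ over the extension of degree $n$. By Dwork's rationality theorem, $(N_n)$ is a linear recurrence sequence. It has infinitely many zero terms. By the Skolem–Mahler–Lech theorem, it vanishes on a progression $\{n_0+Mj:j\ge0\}$ with $M\geq1$. If $n$ is in this progression, then so are all the multiples $n(1+Mj)$. ∎

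## 3. The leading monomial is exceptional

Let $K=k((T^{\mathbb Q}))$ be the field of Hahn series $\sum c_\gamma T^\gamma$, with $c_\gamma\in k$ and well-ordered support in $\mathbb Q$. Let $v$ be its valuation, $\mathcal O$ its valuation ring and $\mathfrak m$ the maximal ideal. A bar on a polynomial denotes reduction modulo $\mathfrak m$.

The residue field is $k$. Every finite subfield of $K$ embeds in the residue field, so $k$ is algebraically closed in $K$. The field $\Omega=\bar k((T^{\mathbb Q}))$ is algebraically closed [15].

We use the following standard fact. If $h\in\mathcal O[X]$ and $\bar h\ne0$, then the roots of $\bar h$, with multiplicity, are the residues of those roots of $h$ in $\Omega$ that have $v\ge0$.

**Lemma 2.** *Let $h\in\mathcal O[X]$ have nonconstant reduction, and let $z\in k$. If $h$ is injective on $z+\mathfrak m$, then $h(z+\mathfrak m)=\bar h(z)+\mathfrak m$.*

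*Proof.* The inclusion $\subseteq$ is clear. For the other inclusion we use strong induction on the multiplicity $n\geq1$ of $z$ as a root of $\bar h-\bar h(z)$. We may assume $z=0$.

Suppose that some $y\in\bar h(0)+\mathfrak m$ is not in $h(\mathfrak m)$. The polynomial $h-y$ has exactly $n$ roots of positive valuation in $\Omega$, counted with multiplicity. None of them lies in $K$. For each such root $\alpha$, let $\gamma(\alpha)>0$ be the least exponent at which the coefficient of $\alpha$ is not in $k$.

Choose $\alpha$ with $\gamma=\gamma(\alpha)$ maximal. Let $c\in\mathfrak m$ be the sum of the terms of $\alpha$ of exponent less than $\gamma$. Write
$$h(c+T^\gamma X)-y=T^\delta h_1(X),\qquad h_1\in\mathcal O[X],\quad \bar h_1\neq0 .$$

The roots of $\bar h_1$ are the residues of $(\beta-c)/T^\gamma$, where $\beta$ runs over the roots of $h-y$ with $v(\beta-c)\ge\gamma$. These $\beta$ have positive valuation and include $\alpha$. Hence $1\le\deg\bar h_1\le n$.

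If one of these residues were in $k$, then $\gamma(\beta)>\gamma$, contrary to the choice of $\alpha$. So the map $\bar h_1:k\to k$ omits the value $0$. Since $k$ is finite, there are distinct $z_1,z_2\in k$ with
$$\bar h_1(z_1)=\bar h_1(z_2)=:t.$$

The multiplicities of $z_1$ and $z_2$ as roots of $\bar h_1-t$ have sum at most $n$, so each is less than $n$. Also $h_1$ is injective on $\mathcal O$, because $c+T^\gamma\mathcal O\subseteq\mathfrak m$. By induction,
$$h_1(z_1+\mathfrak m)=t+\mathfrak m=h_1(z_2+\mathfrak m).$$
This contradicts the injectivity of $h_1$ on $\mathcal O$. ∎

**Proposition 3.** *If $f$ is reduced and exceptional of degree $d$, then $X^d$ is exceptional.*

*Proof.* It suffices to show that $X^d$ is good over $k$, since the argument can then be applied to each field $k'$ of Lemma 1(3).

Assume $f$ is monic, and put $F(X)=T^df(X/T)\in\mathcal O[X]$. Then $\bar F=X^d$. By Lemma 1(1), $f$ is good over $K$, and hence so is $F$.

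Fix $a\in k^*$ and put $h=F(X+a)-F(X)$. Its reduction $\bar h=(X+a)^d-X^d$ is nonconstant, because $d$ is not a power of $p$. Goodness of $F$ says that for $x_1,x_2\in K$,
$$h(x_1)=h(x_2)\ \Longrightarrow\ x_2=x_1,\ \text{ or }\ p=2\text{ and }x_2=x_1+a.\tag{3}$$
Since $a\notin\mathfrak m$, it follows that $h$ is injective on every residue class.

Suppose $\bar h(z_1)=\bar h(z_2)$ with $z_1,z_2\in k$. By Lemma 2 there are $x_i\in z_i+\mathfrak m$ with $h(x_1)=h(x_2)$. Reducing (3) modulo $\mathfrak m$ gives $z_2=z_1$, or $p=2$ and $z_2=z_1+a$. Thus $X^d$ is good over $k$. ∎

Since $S_{pe}=S_e^p$, the monomial $X^{pe}$ is exceptional if and only if $X^e$ is. So Proposition 3 and the monomial theorems [12, 14, 17] stated in §1 prove **part 1 of Theorems A and B**.

*Remark.* The analogue of Proposition 3 for permutation polynomials is the Carlitz–Wan conjecture, proved by Lenstra. For proofs of that theorem using local fields, see [10].

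## 4. A condition on the second term

The next lemma compares homogeneous parts, as in [4, 8, 2].

**Lemma 4.** *Let $f=X^d+cX^e+(\text{lower terms})$ be reduced and exceptional, with $c\ne0$ and $e<d$. Suppose that $S_d$ is squarefree. Factor $\phi_f=F_1\cdots F_t$ into irreducibles over $\bar k$, and let $A_i$ be the leading form of $F_i$.*

1. *The $A_i$ are pairwise coprime and have product $\phi_d$. The Frobenius of $k$ permutes them up to scalars and fixes none. In particular $\deg A_i\le\frac12\deg\phi_d$.*
2. *$\deg(F_i-A_i)\le\deg A_i-(d-e)$. If $U_i$ is the homogeneous part of $F_i$ of degree $\deg A_i-(d-e)$, then*
$$c\,\frac{S_e}{S_d}=\sum_i\frac{U_i}{A_i}.\tag{4}$$

*Proof.* (1) We have $S_d=P\prod A_i$, and this is squarefree. So the $A_i$ are coprime to each other and to $P$. Frobenius permutes the $F_i$ up to scalars. If it fixed $A_i$ up to a scalar, it would do the same to $F_i$. A scalar multiple of $F_i$ would then be defined over $k$, contradicting Lemma 1(2).

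(2) Let $j\ge1$ be least such that some $F_i$ has a nonzero homogeneous part of degree $\deg A_i-j$. Call these parts $V_i$. Then $\phi_f-\phi_d$ has degree at most $\deg\phi_d-j$, and its part of that degree is
$$\sum_iV_i\prod_{l\ne i}A_l .$$
Choose $i$ with $V_i\neq0$. The sum is nonzero modulo $A_i$, by coprimality and because $\deg V_i<\deg A_i$. It must therefore equal $c\phi_e$, and $j=d-e$. ∎

## 5. Kasami degree

Let $p=2$, $q=2^r\ge4$ and $d=q^2-q+1$.

**Proposition 5.** *A monic exceptional APN polynomial of degree $d$ equals $(X+b)^d$ plus an affine polynomial, for some $b\in k$.*

*Proof.* Since $d$ is odd, a translation of $X$ removes the term $X^{d-1}$. Do this, and discard the affine terms. Suppose for a contradiction that the result is
$$f=X^d+cX^e+(\text{lower terms}),\qquad c\neq0 .$$
Here $e\le d-2$, and $e$ is not a power of 2.

Use the coordinates $(x_1,x_2,x_3,x_4)=(x,\,x+u,\,x+w,\,x+u+w)$ on the hyperplane $H=\{\sum x_l=0\}$. Then $S_m=\sum_lx_l^m$. We regard forms on $H$ as curves in the projective plane $\mathbb P(H)$.

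The *tangent cone* of a form $G$ at a point $\mathbf x$ is the lowest nonzero homogeneous part of $\xi\mapsto G(\mathbf x+\xi)$, for $\xi\in H$. It is a binary form on $H/\langle\mathbf x\rangle$, and its degree is the multiplicity of $G$ at $\mathbf x$.

**Step 1: the singular points of $S_d$.** The differential of $S_d$ on $H$ vanishes exactly when the four values $x_l^{q(q-1)}$ are equal. This means that the point has a representative in $(\mathbb F_q^*)^4$. Let $\Sigma$ be the set of these points, always taken with such representatives. Then
$$|\Sigma|=q^2-3q+3 .$$

For $x_l\in\mathbb F_q^*$ we have
$$(x_l+\xi_l)^d=(x_l+\xi_l)(x_l+\xi_l^q)^{q-1}=x_l+\xi_l+\xi_l^q+\xi_l^{q+1}/x_l+O(\xi_l^{2q}).$$
Summing over $l$, the tangent cone of $S_d$ at $\mathbf x\in\Sigma$ is $\sum_l\xi_l^{q+1}/x_l$.

The differential of this form on $H$ vanishes only when the four values $\xi_l^q/x_l$ are equal, that is, only for $\xi\in\langle\mathbf x\rangle$. So the tangent cone is a squarefree binary form of degree $q+1$. Since $\Sigma$ is finite, $S_d$ is squarefree, and Lemma 4 applies.

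**Step 2: a Bézout count.** Each Frobenius orbit of the $A_i$ has some length $\ell\ge2$. Choose $\lfloor\ell/2\rfloor$ members of each orbit. Let $A$ be $P$ times the product of the chosen forms, and let $B$ be the product of the others. Then $S_d=AB$, and
$$\frac d3\le\frac{d-3}3+3\le\deg A\le\frac{d-3}2+3\le\frac{2d}3 .$$
By (4), there are forms $U,V$ with
$$S_e=UA+VB.\tag{5}$$

For $\mathbf x\in\Sigma$, let $a_{\mathbf x}$ and $b_{\mathbf x}$ be the multiplicities of $A$ and $B$ at $\mathbf x$. Then $a_{\mathbf x}+b_{\mathbf x}=q+1$. All common zeros of $A$ and $B$ lie in $\Sigma$, and by Step 1 the two curves have no common tangent there. Bézout's theorem gives
$$\sum_{\mathbf x\in\Sigma}a_{\mathbf x}b_{\mathbf x}=\deg A\cdot\deg B\ge\frac{2d^2}9.\tag{6}$$
Each term of the sum is at most $(q+1)^2/4$. We now contradict (6).

**Step 3: the case $q\nmid e$.** Call $\mathbf x\in\Sigma$ *balanced* if $a_{\mathbf x}\ge2$ and $b_{\mathbf x}\ge2$.

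*Claim.* At a balanced point, the tangent cone of $S_e$ is not of the form $L^m$ with $L$ linear and $m\le q/2$.

By the symmetry of (5), we may suppose $b_{\mathbf x}>q/2$. If the tangent cone of $S_e$ has degree at most $q/2$, then by (5) it equals the tangent cone of $UA$. It is therefore divisible by the tangent cone of $A$, which is squarefree of degree at least 2. This proves the claim.

Let $2^i<2^j$ be the two smallest terms in the binary expansion of $e$. Since $q\nmid e$, we have $2^i\le q/2$. At a balanced point, (5) gives $S_e(\mathbf x)=0$. By Lucas's theorem,
$$S_e(\mathbf x+\xi)=\sum_lx_l^{e-2^i}\xi_l^{2^i}+\sum_lx_l^{e-2^j}\xi_l^{2^j}+(\text{terms of degree}>2^j).$$

The first sum is the $2^i$-th power of a linear form. By the claim it vanishes on $H$, so $x_l^{e-2^i}$ is independent of $l$. If $2^j\le q/2$, the same argument then shows that $x_l^{e-2^j}$ is independent of $l$.

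We choose an integer $n$ not divisible by $q-1$, as follows.

- If $q-1\nmid e-2^i$, put $n=e-2^i$.
- If $q-1\mid e-2^i$, then $2^j\le q/2$. Indeed, otherwise $q(q-1)$ would divide the positive integer $e-2^i$, forcing $e\ge d$. Put $n=e-2^j$. Since $0<2^j-2^i<q-1$, this $n$ is not divisible by $q-1$.

In both cases $x_l^n$ is independent of $l$ at every balanced point. So $x_2/x_1$ and $x_3/x_1$ lie in the proper subgroup $\{z:z^n=1\}$ of $\mathbb F_q^*$. As $q-1$ is odd, this subgroup has order at most $(q-1)/3$. The two ratios determine the point, so there are at most $(q-1)^2/9$ balanced points.

At every other point of $\Sigma$ we have $a_{\mathbf x}b_{\mathbf x}\le q$. Therefore
$$\sum_{\mathbf x\in\Sigma}a_{\mathbf x}b_{\mathbf x}\le\frac{(q^2-1)^2}{36}+q(q^2-3q+3)=\frac{2d^2}9-\frac{7q^4-52q^3+134q^2-124q+7}{36}.$$
The last numerator equals 119 for $q=4$. It is also positive for $q\ge8$, since then $7q>52$. This contradicts (6).

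**Step 4: the case $q\mid e$.** Write $e=qn$. Then $n\le q-2$ and $n$ is not a power of 2, so $q\ge8$.

The $r$-bit binary word of $n$ contains a zero. Rotate the word cyclically to put a zero in the top position. This gives an integer $n'\le q/2-1$, not a power of 2, with $n'\equiv2^mn\pmod{q-1}$ for some $m$. The forms $S_e$, $S_n$ and $S_{n'}$ have the same $\mathbb F_q$-rational zeros.

The form $S_{n'}$ is nonzero and has degree less than $q$, so it is nonzero at some $\mathbb F_q$-point. Each of the $q+1$ rational lines through that point contains at most $n'$ of its zeros. Hence $S_e$ has at most $(q-2)(q+1)/2$ zeros in $\Sigma$.

By (5), every point with $a_{\mathbf x}b_{\mathbf x}\neq0$ is such a zero. Thus
$$\sum_{\mathbf x\in\Sigma}a_{\mathbf x}b_{\mathbf x}\le\frac{(q-2)(q+1)^3}8<\frac{2(q-2)^2(q+1)^2}9=\frac{2(d-3)^2}9 ,$$
where we used $9(q+1)<16(q-2)$ for $q\geq8$. This again contradicts (6). ∎

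## 6. Completion of the proof of Theorem A

### Gold degree

This case is due to [1]. We give a short proof from Lemma 4.

Let $q=2^r$ and $d=q+1$. Suppose that $f=X^d+cX^e+\cdots$ is reduced and exceptional, with $c\neq0$. The form $S_d=u^qw+uw^q$ is squarefree. Up to scalars, the forms $A_i$ of Lemma 4 are products $\prod_{\alpha\in C}(u+\alpha w)$. The sets $C$ partition $\mathbb F_q\setminus\mathbb F_2$, and each has size at most $q/2-1$.

By (2) and (4), $\mu(e)\ge q/2+2$. Since $e<q$, this forces $e=q/2+m$, where $m$ is a power of 2 with $2\le m\le q/4$. Then $S_e=u^{q/2}w^m+u^mw^{q/2}$.

Set $x=0$ and $w=1$ in (4). By uniqueness of partial fractions, for each $C$ the function
$$\sum_{\alpha\in C}\frac{\alpha^{q/2}+\alpha^m}{u+\alpha}$$
vanishes to order at least $d-e$ at $u=\infty$. In terms of the power sums $\pi_n=\sum_{\alpha\in C}\alpha^n$, this says
$$\pi_{n+q/2}=\pi_{n+m}\qquad(0\le n<q/2-m).\tag{7}$$

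*Case $m=q/4$.* View the indices $0\le N<q$ as $r$-bit words. By (7), swapping the top two bits of $N$ preserves $\pi_N$. Rotating $N$ one place to the left squares $\pi_N$. Hence every swap of adjacent bits preserves $\pi_N$, and so does every permutation of the bits.

In particular $\pi_N^2=\pi_N$ for all $N$. So $C$ and $\{\alpha^2:\alpha\in C\}$ have the same power sums, and by Vandermonde they are equal. The corresponding $A_i$ is then defined over $\mathbb F_2$ up to a scalar, contradicting Lemma 4(1).

*Case $m\le q/8$.* Squaring (7) gives $\pi_{2n+1}=\pi_{2n+2m}$ for $0\le n<q/2-m$. Put
$$b_n=\pi_{n+1}+\pi_{n+2m}=\sum_{\alpha\in C}(\alpha+\alpha^{2m})\alpha^n .$$
For $0\le n<q/4$ we obtain
$$b_{2n}=0,\qquad b_{2n+1}=\pi_{2n+2}+\pi_{2(n+m)+1}=\pi_{2n+2}+\pi_{2n+4m}=b_n^2 .$$
By induction $b_n=0$ for all $n<q/2$. Since $|C|<q/2$, Vandermonde gives $\alpha^{2m}=\alpha$ for all $\alpha\in C$. This holds for every $C$, so $X^{2m}+X$ has $q$ roots, which is impossible.

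Hence a reduced exceptional polynomial of Gold degree is a monomial. With Theorem A(1) and Proposition 5, this proves Theorem A(2) for odd $d$.

### Degree $2d_0$ with $d_0$ odd

Here we follow [4]. For any polynomial $g$,
$$\left.\frac{\partial S_g}{\partial u}\right|_{u=0}=g'(x+w)-g'(x).$$
So $u\nmid\phi_g$ whenever $g'$ is nonconstant. In particular $u$ divides $\phi_d=P\phi_{d_0}^2$ exactly once.

Thus exactly one absolutely irreducible factor of $\phi_f$ has leading form divisible by $u$. By uniqueness it is defined over $k$, up to a scalar. By Lemma 1(2), it is $u$ itself. Therefore $f'$ is constant.

As $f$ is reduced, it follows that $f=g^2$ with $g$ reduced and exceptional of degree $d_0$. Applying the odd case to $g$ completes the proof of Theorem A. ∎

## 7. Completion of the proof of Theorem B

Let $p$ be odd and $d\equiv1\pmod p$. By Theorem B(1), $d=q+1$ with $q=p^r$ and $r\ge1$. Suppose that $f=X^d+cX^e+\cdots$ with $c\ne0$. The form $S_d=uw(u^{q-1}+w^{q-1})$ is squarefree, so Lemma 4 applies.

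By (2) and (4), $\mu(e)\ge(q+3)/2$. Since $e<q$, the number $\mu(e)$ is a sum of two powers of $p$, each at most $q/p$. This forces
$$p=3,\qquad q\ge9,\qquad e=2Q,\ \text{ where }Q=q/3 .$$

Put $g=d-e=Q+1$. The form $\phi_e=2(uw)^{Q-1}$ is coprime to $\phi_d$. By (4), every $U_i$ is therefore nonzero, and so $\deg A_i\ge g$. Since $3g>q-1$, there are exactly two factors $F_1,F_2$. They are conjugate, and each has degree $(q-1)/2<2g$.

By Lemma 4(2), the homogeneous part of $\phi_f$ of degree $q-1-2g$ is $U_1U_2$. Hence $U_1U_2$ is a nonzero multiple of $\phi_{Q-1}$.

The equation $U_1A_2+U_2A_1=c\phi_e$ determines $U_1$ and $U_2$ uniquely, because $\deg U_i<\deg A_i$. The forms $A_1$, $A_2$ and $\phi_e$ do not involve $x$, so neither do $U_1$ and $U_2$. But $\phi_{Q-1}(x,0,0)=2x^{Q-3}$. Hence $Q=3$ and $q=9$.

Now $F_i=A_i+U_i$, where the $U_i$ are nonzero constants. So $f=X^{10}+cX^6+c'X^2$ with $2c'=U_1U_2\neq0$. In characteristic 3,
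$$(U_1A_2-U_2A_1)^2=c'(u^8+w^8)+c^2u^4w^4 .$$
The right side has repeated factors only if $c'z^2+c^2z+c'$ has a double root. Thus $c'=\pm c^2$.

If $c'=c^2$, then
$$\phi_f=(u^4-w^4)^2-(u^2w^2-c)^2 .$$
Both factors of $\phi_f$ are then defined over $k$, contradicting Lemma 4(1). Hence $c'=-c^2$. ∎

## References

1. C. Agrinsoni, H. Janwa, M. Delgado, *Resolution of the exceptional APN conjecture in the Gold degree case*, Des. Codes Cryptogr. (2025).
2. C. Agrinsoni, H. Janwa, M. Delgado, *A new criterion for the absolute irreducibility of multivariate polynomials over finite fields*, arXiv:2602.01583.
3. Y. Aubry, F. Herbaut, A. Issa, *Polynomials with maximal differential uniformity and the exceptional APN conjecture*, J. Algebra (2023).
4. Y. Aubry, G. McGuire, F. Rodier, *A few more functions that are not APN infinitely often*, Contemp. Math. 518 (2010), 23–31.
5. D. Bartoli, G. Zini, F. Zullo, *Linear maximum rank distance codes of exceptional type*, arXiv preprint, October 2021.
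6. F. Caullery, *A new large class of functions not APN infinitely often*, arXiv:1309.7776.
7. F. Caullery, *Polynomial functions of degree 20 which are APN infinitely often*, arXiv:1212.4638.
8. F. Caullery, K.-U. Schmidt, Y. Zhou, *Exceptional planar polynomials*, arXiv:1403.4015.
9. M. Delgado, H. Janwa, *On the absolute irreducibility of hyperplane sections of generalized Fermat varieties in $\mathbb P^3$ and the conjecture on exceptional APN functions: the Kasami–Welch degree case*, arXiv:1612.05997.
10. Z. Ding, W. Xiong, Q. Zhang, *Exceptional extensions of local fields and the Carlitz–Wan conjecture*, arXiv:2505.12877.
11. E. Férard, R. Oyono, F. Rodier, *Some more functions that are not APN infinitely often. The case of Gold and Kasami exponents*, Contemp. Math. 574 (2012).
12. F. Hernando, G. McGuire, *Proof of a conjecture on the sequence of exceptional numbers, classifying cyclic codes and APN functions*, J. Algebra 343 (2011), 78–92.
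13. H. Janwa, G. McGuire, R. M. Wilson, *Double-error-correcting cyclic codes and absolutely irreducible polynomials over GF(2)*, J. Algebra 178 (1995), 665–676.
14. E. Leducq, *Functions which are PN on infinitely many extensions of $\mathbb F_p$, $p$ odd*, Des. Codes Cryptogr. 75 (2015), 281–299.
15. S. Mac Lane, *The universality of formal power series fields*, Bull. Amer. Math. Soc. 45 (1939), 888–890.
16. F. Rodier, *Functions of degree 4e that are not APN infinitely often*, arXiv:1602.00837.
17. M. E. Zieve, *Planar functions and perfect nonlinear monomials over finite fields*, arXiv:1301.5004.
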